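# The p-subnormal subgroups of the finite simple groups, and the primitive groups whose Sylow orbits have equal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subgroup is *p-subnormal* if every Sylow p-subgroup of the ambient group meets it in a Sylow p-subgroup. Guralnick, Kleidman and Lyons classified the p-subnormal subgroups of the finite simple groups for p ≥ 5. We settle the primes 2 and 3. We then determine, for every prime p, the primitive permutation groups in which all orbits of a Sylow p-subgroup have the same length. This solves a problem of Bamberg, Bors, Devillers, Giudici, Praeger and Royle.

## 1. Introduction

All groups are finite. Following Kegel [Ke], write $H\le_pG$ if $H\cap P\in\mathrm{Syl}_p(H)$ for every $P\in\mathrm{Syl}_p(G)$. Equivalently, all orbits of $P$ on the cosets of $H$ have the same length. This is Property $(*)_p$ of [B], which arose in Tornier's work on Burger–Mozes groups.

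The best previous results are the following.

* Kleidman [Kl] proved the Kegel–Wielandt conjecture: a subgroup that is $p$-subnormal for every $p$ is subnormal.
* Guralnick, Kleidman and Lyons [GKL] treated a single prime $p\ge5$. If $T$ is nonabelian simple and $H\le_pT$ is proper of order divisible by $p$, then $(T,H)$ is $(A_n,A_{n-1})$ with $n=sp^a>p$ and $1\le s<p$, or $p=5$ and $(T,H)$ is $(U_3(5),A_7)$ or $(HS,M_{22})$.
* The paper [B] reduces the classification of primitive groups with $(*)_p$ to almost simple groups. It settles the 2-transitive groups and, by computer, the degrees up to 4095. The general almost simple case is its Problem 1.4.

To my knowledge both that problem and the primes 2 and 3 have remained open.

**Theorem A.** *Let $p\in\{2,3\}$, let $T$ be a nonabelian simple group, and let $H<T$ have order divisible by $p$. Then $H\le_pT$ if and only if $(T,O^{p'}(H))$ is isomorphic to one of the following pairs.*

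| $p$ | $T$ | $O^{p'}(H)$ |
|---|---|---|
| 2, 3 | $A_n$, $n=sp^a$, $1\le s<p$ | $A_{n-1}$ |
| 2 | $L_2(2^f)$ | $D_{2(2^f+1)}$ |
| 2 | $L_2(q)$, $q=2^a+1$ | $q{:}2$ |
| 2 | $U_3(3)$, $PSp_4(3)$ | $3^{1+2}{:}2$ |
| 2 | $U_4(3)$ | $3^{1+4}{:}2$, $3^4{:}A_6$ |
| 3 | $M_{11}$ | $L_2(11)$ |
| 3 | $U_3(3)$ | $L_2(7)$ |
| 3 | $U_4(3)$ | $L_3(4)$ |
| 3 | $U_4(2)$ | $2^4{:}A_5$, $2^{1+4}{:}3$ |
| 3 | $U_5(2)$ | $2^{4+4}{:}A_5$ |
| 3 | $Sp_6(2)$ | $2^6{:}L_3(2)$ |

*Each group written with a colon is normal in a parabolic subgroup. In $2^{1+4}{:}3$, the elements of order 3 have centraliser of order 54 in $T$.*

**Theorem B.** *Let $p$ be any prime, and let $G$ be an almost simple primitive group of degree $n$ with socle $T$. Then $G$ has Property $(*)_p$ if and only if $p\nmid|G_\omega|$ or one of the following holds.*

1. *$T=A_n$ and $n=sp^a>p$ with $1\le s<p$.*
2. *$p=2$, $T=L_2(2^f)$, $n=2^{f-1}(2^f-1)$, and $|G:T|$ is odd.*
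3. *$p=2$, $G=PGL_2(q)$ with $q\geq7$ a Mersenne prime, and $n=q+1$.*
4. *$(G,n,p)=(U_4(3),112,2)$ or $(P\Gamma L_2(8),9,3)$.*
5. *$p=3$ and $(T,n)$ is $(M_{11},12)$, $(U_4(2),27)$, $(U_3(3),36)$, $(Sp_6(2),135)$ or $(U_4(3),162)$.*
6. *$p=5$ and $(T,n)$ is $(U_3(5),50)$ or $(HS,100)$.*

Thus the examples found in [B] are the complete answer to its Problem 1.4. Together with [B, Theorem 1.3], Theorem B classifies all primitive groups with $(*)_p$. Comparing the lists for different primes also gives the following.

**Corollary.** *A proper subgroup $H$ of a simple group is $p$-subnormal for at most one prime $p$ dividing $|H|$.*

We use the classification of finite simple groups, standard facts on their classes and Sylow subgroups [At, GLS], and lists of maximal subgroups [At, BHR, Ma]. The only machine computations used directly are those of [B], at the places indicated.

## 2. Tools

Throughout, $P$ is a Sylow $p$-subgroup of $G$, $Q_P=H\cap P$, and $n_p(G)=|\mathrm{Syl}_p(G)|$. Clearly $H\le_pG$ if and only if $O^{p'}(H)\le_pG$.

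**Lemma 2.1.** *Let $H\le_pG$.*

(a) *The property passes to quotients of $G$, to intermediate subgroups, to intersections with subnormal subgroups of $G$, and to subnormal subgroups of $H$.*

(b) *Let $A$ be a $p$-subgroup all of whose conjugates contain a Sylow $p$-subgroup of $H$, for example $A=P$. If $K$ contains a conjugate of $A$, then $H\cap K\le_pK$.*

(c) *If $P$ normalises a $p'$-subgroup $N$, then $[N,Q_P]\le H$.*

*Proof.* Part (a) is immediate. In (b), every Sylow $p$-subgroup of $K$ contains a conjugate of $A$, hence a Sylow $p$-subgroup of $H$. In (c), for $t\in N$ the groups $Q_P$ and $Q_{P^t}$ have the same image in $NP/N$, so $Q_P^t=Q_{P^t}\le H$. ∎

For a $p$-element $x$ put
$$\rho_G(x)=|x^G\cap P|/|x^G|.$$
This is the proportion of Sylow $p$-subgroups containing $x$. Let $d(x)$ be its denominator in lowest terms. Write $\mathrm{fpr}(x)=|x^G\cap H|/|x^G|$. Counting of the following kind goes back to [Kl].

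**Lemma 2.2.** *We have $H\le_pG$ if and only if $\rho_H(x)=\rho_G(x)$ for all $p$-elements $x\in H$. In that case, for $H\le M\le G$,*
$$\rho_M(x)=\rho_G(x),\qquad d(x)\mid n_p(H)\mid n_p(M),\qquad \mathrm{fpr}(x)=\frac{|x^G\cap Q_P|}{|x^G\cap P|}.$$

*Proof.* If $H\le_pG$, the map $P\mapsto Q_P$ is $H$-equivariant and onto $\mathrm{Syl}_p(H)$, so its fibres have equal size. This gives the assertions on $\rho$ and $n_p$. Counting pairs $(y,P)$ with $y\in x^G\cap Q_P$ gives the last formula.

Conversely, if $\rho_H=\rho_G$ on $H$, then the average of $|H\cap P|$ is $\sum_x\rho_H(x)=|H|_p$. ∎

Call a maximal subgroup $M$ *admissible* if $d(x)$ divides $n_p(M)$ for some $x\in G$ of order $p$.

Call $H$ *thin* if $H=O_{p'}(H)\langle x\rangle$ with $|x|=p$. Then $|x^H|=1/\rho_H(x)$. If moreover $p=2$, each prime dividing $|x^H|$ is the order of a product of two conjugates of $x$. By the theorems of Burnside and Brauer–Suzuki, a group of even order with no four-subgroup has a thin normal subgroup.

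Call an almost simple group *tame* if each $p$-subnormal subgroup of order divisible by $p$ contains the socle. A simple group with cyclic Sylow $p$-subgroups is tame, because such a subgroup contains every subgroup of order $p$.

**Lemma 2.3.** *Let $H\le_pG$. Suppose $P$ normalises a central product $E$ of quasisimple groups, and $L$ is a factor with $p\mid|L/Z(L)|$.*

(a) *If $R\le Q_P$ normalises $L$, then $H\cap LR\le_pLR$. In particular $L\le H$ if $[L,R]\ne1$ and $LR$ induces a tame group on $L/Z(L)$.*

(b) *Suppose $x\in Q_P$ does not normalise $L$, and put $N=\langle L^{\langle x\rangle}\rangle$. The projection of $H\cap N$ to $L/Z(L)$ has $p$-power index. If it is onto, then $L\le H$.*

*Proof.* Let $R\le Q_P$ normalise a product $N$ of factors. In the chain
$$NR\le N(P\cap E)R\le ER\le EP\le G,$$
each term is subnormal or of $p'$-index in the next. So $H\cap NR\le_pNR$, which proves (a).

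For (b) take $R=\langle x\rangle$ and $S=P\cap N$. For $t\in L$, the group $H\cap(SR)^t$ covers $NR/N$. Hence for some $s\in S$,
$$(sx)^tx^{-1}=t^{-1}s\,(xtx^{-1})\in H\cap N.\tag{1}$$
Thus the projection supplements a Sylow $p$-subgroup of $L/Z(L)$.

Suppose it is onto, and work modulo $Z(N)$, so that $N=L\times N_1$. Then $H\cap L$ is $1$ or $L$. Assume it is $1$. Take a $p$-element $(a,b)\in H\cap N$ with $a\neq1$, and a Sylow subgroup $S_1$ of $N_1$ containing $b$. For every $S_0\in\mathrm{Syl}_p(L)$, the group $H\cap(S_0\times S_1)$ contains an element over $b$, necessarily $(a,b)$. So $a\in O_p(L)=1$, a contradiction. ∎

For $p\le3$, the simple groups with a proper subgroup of $p$-power index are $A_{p^a}$, the groups $L_2(q)$ with $q$ a Mersenne prime ($p=2$), and $L_2(8)$, $U_4(2)$ ($p=3$) [Gu]. For all other $L$, part (b) therefore gives $L\le H$.

We use three bounds on fixed point ratios. Here $G$ is almost simple of Lie type over $\mathbb F_q$, its socle $T$ is not a group $L_2(q)$ or an alternating group, $T\not\le H$, and $u\ne1$.

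* **(F1)** If $q\ge4$, then $\mathrm{fpr}(u)\le4/(3q)$ [LS1].
* **(F2)** If $u\in T$ has prime order at least 5, then $\mathrm{fpr}(u)\le1/5$ [BG, Corollary 3].
* **(F3)** We have $\mathrm{fpr}(u)\le1/(q^4-q^2+1)$ for ${}^3D_4(q)$, and $\mathrm{fpr}(u)\le1/(q^6-q^3+1)$ for $E_7(q)$. For $q\geq5$ and $T$ exceptional but not a Suzuki group, $\mathrm{fpr}(u)\le1/(q^2-q+1)$ [LLS, Theorem 1].

Note that if every conjugate of $H$ contains one of $u_1,\dots,u_k$, then $\sum\mathrm{fpr}(u_i)\ge1$.

**Lemma 2.4.** *Let $G$ be almost simple with socle $T$, let $p\le3$, and let $H\le_pG$ have order divisible by $p$. Then $T\le H$ in each of the following situations.*

(a) *$P$ normalises a central product $E=L_1\cdots L_m\le T$ of quasisimple groups of $p$-rank at least 2. Each $L_iN_P(L_i)$ induces a tame group on $L_i/Z(L_i)$, and $C_P(E)$ has at most one subgroup of order $p$. Either $m=1$, or $m\le4$, (F2) applies and no $L_i/Z(L_i)$ is a group $L_2(q)$.*

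(b) *$P$ normalises a quasisimple group $L$, the group $L/Z(L)$ is tame, $|L/Z(L)|_p>|P:P\cap L|$, and $H$ contains a conjugate of a noncentral $p$-element of $L$.*

*Proof.* (a) If $Q_P$ always centralises the corresponding conjugate of $E$, then $H$ contains a whole class of subgroups of order $p$. Otherwise $H$ contains a conjugate of some $L_i$, by Lemma 2.3. Then every $Q_P$ has rank at least 2, so every conjugate of $H$ contains some $L_i$. This suffices if $m=1$, and otherwise we apply (F2).

(b) By Lemma 2.3, $H$ contains a conjugate of $L$. The inequality now shows that every $Q_P$ meets the corresponding conjugate of $L$ noncentrally. So $H$ contains all conjugates of $L$. ∎

In Sections 3–8 we prove Theorem A by induction on $|T|$, together with the stated assertions about certain almost simple groups. There $p\le3$, and $H$ is $p$-subnormal, has order divisible by $p$, and does not contain $T$.

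## 3. Small groups

The table gives $|x^G\cap P|/|x^G|$ for elements of order $p$, with repeated values listed once. For classical groups the numerators are counted directly in the Sylow subgroups. These are $SD_{16}\wr2$ in $GL_4(3)$, $4\wr D_8$ in $GU_4(3)$ and $Q_8\wr2$ in $Sp_4(3)$. Over $\mathbb F_2$ they lie in $3\wr S_a$.

| $p$ | $G$ | values of $\rho$ |
|---|---|---|
| 2 | $S_6$ | 5/45; outer 3/15 |
| 2 | $S_7$ | 5/105; outer 3/21, 3/105 |
| 2 | $S_8$ | outer 4/28, 12/420 |
| 2 | $L_3(3)$ | 5/117 |
| 2 | $G_2(3)$ | 27/7371 |
| 2 | ${}^3D_4(2)$ | 19/819, 476/68796 |
| 2 | $U_3(3)$ | 7/63 |
| 2 | $U_4(2)$ | 5/45, 22/270 |
| 2 | $PGL_4(3)$ | 26/2106, 17/5265; outer 8/1080 |
| 2 | $PGU_4(3)$ | 35/2835; outer 12/540, 24/4536 |
| 3 | $A_7$ | 4/70, 4/280 |
| 3 | $A_8$ | 4/112, 4/1120 |
| 3 | $A_9$ | 6/168, 12/3360, 26/2240 |
| 3 | $PGL_3(4)$ | 8/2240; outer 3/336, 6/960 |
| 3 | $PGU_3(8)$ | 3/3648, 56/68096; outer 54/96768 |
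| 3 | $U_4(2)$ | 4/40, 6/240, 30/480 |
| 3 | $U_5(2)$ | 5/176, 10/3520, 38/7040, 66/42240 |
| 3 | $Sp_6(2)$ | 6/672, 8/2240, 30/13440 |
| 3 | $\Omega_8^+(2)$ | 8/2240, 68/89600, 42/268800 |
| 3 | $\Omega_8^-(2)$ | 6/3264, 30/182784, 8/304640 |
| 3 | ${}^2F_4(2)'$ | 26/166400 |

### The prime 2

The groups $L_3(3)$, $G_2(3)$ and ${}^3D_4(2)$ have no admissible subgroup, so are tame.

**Symmetric groups.** No odd involution of $S_6$, $S_7$ or $S_8$ lies in a thin 2-subnormal subgroup. Indeed, two transpositions have product of order at most 3, the two odd classes of $S_6$ are automorphic, and no subgroup of odd order has order divisible by 35.

In $S_6$ it follows that $9\mid n_2(H)$. Elements of order 4 have $d=45$, so $O^{2'}(H)=3^2{:}2\le A_6$. The only admissible subgroups of $A_7$ are the groups $L_3(2)$, where $\rho=5/21$. So $S_7$ is tame.

**$U_3(3)$.** Only the Borel subgroup is admissible. Its elements of order 4 have $\rho_T=3/63$, so $O^{2'}(H)=3^{1+2}{:}2$.

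**$U_4(2)$.** No proper subgroup has order divisible by 135. So all involutions of $H$ are transvections, and $H$ has no four-subgroup. Elements of order 4 have $d=45$ or $135$, and a subgroup of order divisible by 45 contains $A_6$. Thus $H$ is thin, and its nine transvections generate $SU_3(2)'=3^{1+2}{:}2$.

**$PGL_4(3)$.** No proper subgroup of $T$ has order divisible by 5265. The class with $d=81$ comes from matrices with square $-1$, which fix no point or hyperplane. The remaining candidates for $M$ are the stabiliser of a 2-space, where such an element has $\rho_M=1/9$, and $U_4(2){:}2$, which has no involution class of size divisible by 81. So $T$ is tame.

Outer involutions are reflections and have $d=135$. No product of two reflections has order 5, so $PGL_4(3)$ is tame.

**$U_4(3)$.** Here $d=81$, and only parabolic subgroups are admissible. The classes of elements of order 4 have sizes $4\cdot35\cdot3^5$ and $8\cdot35\cdot3^6$. Since $d$ is odd and $|P|=128$, these elements have $d$ divisible by 5 or 7.

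If $5\mid|H|$, the result for $A_6$ and Lemma 2.1(c) give $H=3^4{:}A_6$.

Otherwise $H$ is soluble with elementary abelian Sylow 2-subgroups. Then $O^{2'}(H)=OQ_P$ with $O$ a normal 3-subgroup, and $|O:C_O(x)|=81$ for each involution $x$. If $Q_P$ contained a four-group, the Brauer–Wielandt formula would give $|O|=3^6$. But the Borel subgroup is $[3^6]{:}4$, so $|Q_P|=2$. An involution has 81 conjugates under an invariant 3-subgroup only if it is central in the Levi complement of $3^{1+4}$. Hence $O^{2'}(H)=3^{1+4}{:}2$.

We also need the following.

**(3.1)** *A 2-subnormal subgroup of $PGU_4(3)$ contains $T$ if it contains an outer involution or the image of $\mathrm{diag}(i,-i,1,1)$.*

The latter element has $\rho=20/34020=1/1701$, and no proper subgroup of $T$ has order divisible by 1701. Outer involutions have $d=45$ (reflections) or $d=189$.

If $|H\cap T|$ is even, then $H$ lies in a parabolic subgroup, by the above. Parabolic subgroups have order prime to 7, and the one of order divisible by 5 contains no reflection. If $|H\cap T|$ is odd, use the facts that no subgroup of odd order has order divisible by 189, and no product of two reflections has order 5.

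### The prime 3

The groups $A_7$, $L_3(4)$, $U_3(8)$, $\Omega_8^-(2)$ and ${}^2F_4(2)'$ have no admissible subgroup.

In $PGL_3(4)$ the denominator 112 is impossible. The denominators 160 and 1792, in $PGL_3(4)$ and $PGU_3(8)$, force $H$ into a parabolic subgroup, but belong to irreducible elements. So both groups are tame.

The admissible subgroups $2^3{:}L_3(2)<A_8$ and $L_2(8){:}3<A_9$ would have to contain 3-cycles, and do not. So $A_8$ is tame, and $A_9$ gives only $A_8$.

In $U_4(2)$, the class with $d=10$ is nonreal and meets no subgroup $M$ with $10\mid n_3(M)$. The other two classes give $2^4{:}A_5$ and $2^{1+4}{:}3$.

In $U_5(2)$, only the last class ($d=640$) and $M=2^{4+4}{:}(3\times A_5)$ survive. This gives $2^{4+4}{:}A_5$.

In $Sp_6(2)$ the admissible subgroups are $2^6{:}L_3(2)$ and $S_8$. The latter is excluded because $A_8$ is tame and has an element with $\rho=1/28$.

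In $\Omega_8^+(2)$ only $\rho=1/280$ is possible, with $M=Sp_6(2)$, $2^6{:}A_8$ or $A_9$. The preceding cases then give an element of order 3 in $H$ with $5\nmid d$. So this group is tame.

Finally, in ${}^3D_4(2)$ we have $n_3(H)\ge139776/80$. This forces $H\le 2^{1+8}{:}L_2(8)$. Equality holds because that subgroup has cyclic Sylow 3-subgroups. Its index is 819, and [B, Table 1] excludes it.

## 4. Alternating groups

Degrees up to 8 for $p=2$, and up to 9 for $p=3$, are covered by Sections 3, 5 and 6, using $A_5\cong L_2(5)$, $A_6\cong L_2(9)$ and $A_8\cong L_4(2)$. Put $b=8$ or $9$ respectively. Those results show that a $p$-subnormal subgroup of $S_b$ of order divisible by $p$ contains $A_{b-1}$.

Let $n>b$ and $H\le_pS_n$. A $p$-element stabilising a $b$-set $\Delta$ lies in a Sylow subgroup that permutes $\lfloor n/b\rfloor$ disjoint $b$-sets, including $\Delta$. If this element lies in $H$ and acts nontrivially on $\Delta$, then Lemma 2.3 gives $\mathrm{Alt}(\Delta')\le H$ for some $\Delta'\subseteq\Delta$ omitting at most one point. Every element of order $p$ has such a set $\Delta$.

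Take a maximal set $\Gamma$ of size at least 7 with $\mathrm{Alt}(\Gamma)\le H$. Let $y\in\mathrm{Alt}(\Gamma)$ be a double transposition or a 3-cycle, according to $p$. If two points lie outside $\Gamma$, choose $\Delta$ containing both of them and the support of $y$. Then $\mathrm{Alt}(\Gamma\cup\Delta')\le H$, contrary to maximality. So $A_{n-1}\le H$.

The Sylow orbits on $n$ points have equal length exactly when $n=sp^a$ with $s<p$.

## 5. Defining characteristic

Let $T$ be of Lie type in characteristic $p$. Identify its Sylow $p$-subgroups with the chambers of its building, and write $Q_B$ for the Sylow subgroup of $H$ fixing the chamber $B$.

The set $F$ of chambers fixed by $Q_B$ is connected and contains no opposite pair. Its $H$-translates partition the chambers, so $n_p(T)=|F|\,n_p(H)$. Also $\rho_T(x)$ is the proportion of chambers fixed by $x$.

### Rank one

Here $n_p(H)=n_p(T)$. The subgroup lists leave $D_{2(q+1)}<L_2(q)$ for $q$ even, $A_5<L_2(9)$, and $L_2(7)<U_3(3)$.

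### Rank two

In a generalised $m$-gon, the chambers fixed by a nontrivial $p$-group are the edges of a tree of diameter at most $m$. Each vertex of the tree is either a leaf or *internal*, meaning that all chambers on it are fixed.

**Planes.** An element of order $p$ fixes $1$ or $2q+1$ chambers. So $(q+1)(q^2+q+1)/(3,q-1)$ divides $d(x)$, and no subgroup is admissible.

**Quadrangles.** The groups $Sp_4(2)$, $PSp_4(3)$ and $U_4(2)$ were treated in Section 3, so exclude them. We have $n_p(T)=(s+1)(t+1)(st+1)$, where $(s,t)$ is the order of the quadrangle. We claim that $st+1$ divides $n_p(H)$.

This is clear if $|F|=1$. Otherwise $F$ lies within distance 2 of an internal vertex $v$, which we call a point. If $k$ of its $t+1$ lines are internal, then $|F|=t+1+ks$. The claim follows when $k=0$ or $k=t+1$.

Let $0<k<t+1$ and $Y=v^H$. The translates of $F$ partition the chambers. So a point of $Y$ is collinear with $(t+1-k)s$ other points of $Y$, and a point outside $Y$ is collinear with $t+1$ points of $Y$. The difference of these numbers is an eigenvalue of the collinearity graph, hence is $s-1$ or $-t-1$. Therefore $k=t-t/s$.

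Thus $v$ is a singular point of the natural module for $Sp_4(q)$, $\Omega_5(q)$, $\Omega_6^-(q)$ or $SU_5(q)$, and $k$ is $q-1$, $q-1$, $q^2-q$ or $q^3-q$ respectively. The $k$ internal lines lie in a hyperplane of $v^\perp/v$, so $k$ is at most $1$, $2$, $q+1$ or $q+1$ respectively. Only the excluded groups satisfy this, which proves the claim.

The maximal subgroups with $st+1\mid n_p(M)$ are:

* $L_2(q^2).2$ and $Sz(q)$ in $PSp_4(q)$;
* the subgroups of type $GU_3(q)$ in $U_4(q)$;
* $L_3(4)$ in $U_4(3)$.

The last is tame and gives a listed example. For $q$ even, no outer involution of $L_2(q^2).2$ normalises a subgroup of order $q^2+1$. So in the other cases we may replace $H$ by its intersection with the rank one group, and then $n_p(H)=st+1$. This makes $F$ a full ball of radius 2, so all nontrivial $p$-elements of $H$ are root elements of $T$. That is false for each subgroup allowed by the rank one result.

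**Hexagons and octagons.** A fixed tree lies in a ball of radius $m/2$. For $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)'$ respectively, this gives
$$\rho_T(x)\le\frac1{q^3+1},\qquad \rho_T(x)<q^{-5},\qquad \rho_T(x)\le\frac1{q^6+1}.\tag{2}$$
Equality holds only for central elations. Recall that $n_p(M)\ge1/\rho_T(x)$.

For ${}^2F_4(q)$ with $q\ge8$, no $M$ has enough Sylow subgroups. In the Tits group only $L_3(3){:}2$ and $L_2(25)$ do. Odd-order subgroups of $L_3(3)$ have order at most 39, so by induction $H$ contains $L_3(3)$ or $L_2(25)$. The first has $\rho=5/117$, violating (2). The second has $\rho=1/65$, but two central elations cannot generate $D_{26}$.

For hexagons we may assume $q\ge3$. The candidates for $M$ are:

* in $G_2(q)$: $SL_3^\pm(q).2$, $G_2(\sqrt q)$, ${}^2G_2(q)$, $J_2$ ($q=4$), $L_2(13)$ ($q=3,4$), and $2^3{\cdot}L_3(2)$ ($q=3$);
* in ${}^3D_4(q)$: $G_2(q)$, ${}^3D_4(\sqrt q)$, and, for $p=2$, the normalisers of $SL_3^\pm(q)$.

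For even $q\ge4$, a graph involution $x$ of $L_3^\pm(q)$ lies in no thin 2-subnormal subgroup. Indeed $d(x)=(q^3\mp1)/(3,q\mp1)$, which forces such a subgroup to normalise a Singer cycle. There $x$ has at most $(q^2\pm q+1)/(3,q\mp1)$ conjugates.

Induction now supplies an element of $H$ violating (2) in all but the cases of the next paragraph. Take a root element of $SL_3(q)$, of a subfield subgroup, or of $G_2(q)$ or $SU_3(q)$ inside ${}^3D_4(q)$. In $G_2(4)$, take an involution of $J_2$ with $\rho=11/315$, of $L_2(13)$ with $\rho=3/91$, or of $G_2(2)$, where always $\rho\ge1/63$.

If $H$ lies in $SU_3(q).2$ or ${}^2G_2(q)$ inside $G_2(q)$, we may assume that $n_p(H)=q^3+1$. Then all its nontrivial $p$-elements are central elations, which is false. Finally, for $q=3$ the groups $L_2(13)$ and $2^3{\cdot}L_3(2)$ have Sylow subgroups of order 3, so $H=M$. Their indices are 3888 and 3159, and [B, Table 1] excludes them.

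### Rank at least three

Let $I(B)$ be the set of types of the panels of $B$ on which $Q_B$ acts nontrivially. By connectedness some $I(B)$ is nonempty. We show that a nonempty $I(B)$ contains every type. Then $|F|=1$ and $H$ is chamber-transitive, so Seitz's theorem [Se] leaves only $A_7<L_4(2)$.

Lemma 2.1 lets us pass to residues, so it suffices to treat rank three. The plane case settles type $A_3$. In a polar space, number the types so that 1, 2, 3 denote points, lines and planes. The plane case shows that $1\in I(B)$ if and only if $2\in I(B)$. We are done unless the point residues have an exceptional subgroup. So we may assume that $q\le3$ and $T\ne U_7(q)$.

Suppose $I(B)=\{1,2\}$. The same holds throughout the 3-panel of $B$, so $F$ is that panel. Then $H$ is transitive on singular lines. None of these groups has a factorisation with a line stabiliser as one factor [LPS].

It remains to exclude the case where $I(B)\subseteq\{3\}$ for all $B$. Then every $p$-element $x\ne1$ of $H$ fixes each of its fixed planes pointwise. Some fixed plane $\pi$ has a line $\ell$ such that $x$ moves a plane on $\ell$.

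The plane $\pi$ also has a line $\ell'$ such that $x$ fixes every plane on $\ell'$. Indeed, such lines are the zeros of a quadratic form, a Hermitian form, or at most two linear forms, in three variables.

In the residue of the point $\ell\cap\ell'$, the element $x$ is nontrivial and fixes the ball of radius 2 about $\ell'$. So its image has $\rho=1/(st+1)$. Among the rank two exceptions this happens only for a transvection of $U_4(2)$, and the type of its centre forces $T=U_6(2)$.

If $x$ is not a transvection of $U_6(2)$, there is an isotropic vector $f$ with $fx\neq f$ and $f\perp fx$. The line $\langle f,fx\rangle$ then lies in a fixed plane that is not fixed pointwise. So all nontrivial 2-elements of $H$ are transvections. Hence $H$ is thin, with $|x^H|=693/21=33$. But no product of two transvections has order 11.

## 6. The prime 2 in odd characteristic

We begin with a lemma used for both primes. Let $G$ be $PGL_n^\pm(q)$, $PSp_n(q)$, or the full projective orthogonal similarity group $PGO_n(q)$, with natural module $V$.

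Fix an isometry type of nondegenerate $b$-spaces, called *blocks*. In the linear case, subspaces come with complements. In each application, the stabiliser of a decomposition $W_1\perp\dots\perp W_j\perp V_0$ with as many blocks $W_i$ as possible has $p'$-index. Moreover, a $p$-element stabilising a block $W$ stabilises such a decomposition containing $W$. Write $L(W)$ for the quasisimple classical group on $W$.

**Lemma 6.1.** *Suppose $3\le b<n$ and the projective group induced on a block is tame. Then $G$ is tame.*

*Proof.* Let $x\in Q_P$ have order $p$. By Lemma 2.3, $H$ contains some $L(W)$ unless $x$ acts as a scalar on each $W_i$.

In that case rescale $x$ to be trivial on $W_1$. It acts nontrivially on a nondegenerate subspace of $W_1^\perp$ of dimension at most 2. Adding a suitable subspace of $W_1$ gives a block on which $x$ is not scalar. So in all cases $H$ contains some $L(W)$.

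Choose a noncentral $p$-element $y\in L(W)$ supported on a nondegenerate 2-space $U$. For $g\in L(U^\perp)$ we have $y\in L(W)^g$, so $L(W)^g\le H$ by Lemma 2.3. These conjugates generate a subgroup normalised by $\langle L(W),L(U^\perp)\rangle=L(V)$. Hence $T\le H$. ∎

For the rest of this section $p=2$ and $q\equiv\epsilon\pmod4$.

**Lemma 6.2.** *If $G=PGL_2(q)$ with $q\ge5$, then $q-\epsilon$ is a power of 2 and $O^{2'}(H)=q{:}2$. This subgroup lies in $T$ exactly when $\epsilon=1$.*

*Proof.* Write $q-\epsilon=2^km$ with $m$ odd. Inner and outer involutions have
$$\rho=\frac{2^k+2}{q(q+\epsilon)}\quad\text{and}\quad\rho=\frac1{qm}$$
respectively. By Dickson's list of subgroups, every involution of $H$ has $\rho_H\ge1/q$. So $m=1$, and then $q\mid n_2(H)$. Thus $H$ lies in a Borel subgroup. Elements of order 4 in a Borel subgroup have $d=q(q+1)/2$, so $|Q_P|=2$. ∎

**Proposition 6.3.** *For odd $q\ge5$, the groups $L_3^\pm(q)$, $PGL_4^\pm(q)$, $PGSp_4(q)$, $G_2(q)$ and $PGO_8^+(q)$ are tame.*

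*Proof.* A *fundamental subgroup* is an $SL_2(q)$ generated by two opposite long root subgroups. In each case $P$ centralises the involution $z$ of a fundamental subgroup. The fundamental subgroups containing $z$ form a central product $E=L_1\cdots L_m$, with $m=1,2,2,1,4$ respectively. The only involution of $C_G(E)$ is $z$, and $N_T(E)$ permutes the $L_i$ as an elementary abelian group of order at most 4.

Suppose no $L_i$ lies in $H$. By Lemmas 2.3 and 6.2, $N_{Q_P}(L_i)$ induces a group of order at most 2 on $L_i$, and $Q_P$ can move $L_i$ only if $q$ is a Mersenne prime.

*Case 1: $H$ contains a fundamental subgroup.* Then every $Q_P$ contains a Sylow 2-subgroup $R$ of a fundamental subgroup. We show that some $L_i$ lies in $H$. Suppose not.

If $z\in R$, then $R$ lies in some $L_i$ and induces a noncyclic group on it, which is impossible. So $R$ is faithful on $E$. The subgroup of $R$ normalising all the $L_i$ is then elementary abelian, hence of order at most 2. Thus $|R|\le8$ and $R$ moves some $L_i$. But then $q$ is a Mersenne prime, so $|R|\ge16$.

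Hence every conjugate of $H$ contains some $L_i$, contrary to (F2).

*Case 2: $H$ contains no fundamental subgroup.* We claim that if $z\notin H$, then $H$ contains a root subgroup of some $L_i$. An involution $x\in Q_P$ acts nontrivially on some $L_i$. If it normalises $L_i$, apply Lemma 6.2.

Suppose it interchanges $L_1$ and $L_2$, and work modulo centres. Then $H\cap L_1L_2\le B_1\times B_1^x$, where $B_1$ is a Borel subgroup of odd order. For $t\in B_1$ we must have $s=1$ in (1), so $g(t)=t^{-1}t^x\in H$. The elements $g(t)g(t')g(tt')^{-1}=[t,t']$ generate a root subgroup. This proves the claim.

By (F1), $z\notin H$ for at least $11/15$ of the Sylow subgroups. So the proportion $\theta$ of long root subgroups lying in $H$ satisfies $m(q+1)\theta\ge11/15$.

No two of these root subgroups are opposite. By the Baer–Suzuki theorem they all lie in one unipotent subgroup. For $L_3$, $L_4$ and $PSp_4$ respectively, $\theta$ is therefore at most
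$$\frac{2q+1}{(q+1)(q^2+q+1)},\qquad\frac{3q^2+2q+1}{(q+1)(q^2+1)(q^2+q+1)},\qquad\frac1{q^2+1}.$$
The other groups contain the $q^3+1$ pairwise opposite root subgroups of $SU_3(q)$, so $\theta\le1/(q^3+1)$. In every case $m(q+1)\theta<1/2$, a contradiction. ∎

**Linear and unitary groups.** Lemma 6.1 with $b=4$ handles $n\ge5$, except for $U_n(3)$. There, every involution induces an outer involution on some 4-space. By (3.1), the proof of Lemma 6.1 then applies with $y$ of order 4.

**Symplectic groups.** Use Lemma 6.1 with $b=4$ for $q\ge5$, and with $b=8$ for $q=3$. This leaves $PSp_6(3)$ and $PSp_8(3)$.

If $H$ contains $L(W)$ for a 4-space $W$, the proof of Lemma 6.1 applies with $y$ of order 4. An involution lifting to an element of order 4 gives such a $W$, by the result for $PSp_4(3)\cong U_4(2)$. So does an involution interchanging two perpendicular 4-spaces, by Lemma 2.3(b).

Hence every involution of $H$ has a 2-dimensional eigenspace. In $PSp_6(3)$ it has $\rho=11/7371$, and $7371$ divides no $n_2(M)$. In $PSp_8(3)$ there is no four-group of such involutions, so we may take $H$ thin. Now $\rho=1/(3^6\cdot41)$. But a product of two such involutions fixes a 4-space pointwise, up to sign, so cannot have order 41.

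**Orthogonal groups.** Lemma 2.4(a) applies to $Sp_6(2)<\Omega_7(3)$ and $\Omega_8^+(2)<P\Omega_8^+(3)$, both of odd index.

An outer involution of $P\Omega_8^+(3)$ is conjugate under $\mathrm{Aut}(T)$ to the image of an isometry. We may take it in the stabiliser $2^7{:}S_8$ of an orthonormal frame, which has odd index. If it is diagonal, it moves a suitable frame $\{\langle e_1\pm e_2\rangle,\dots,\langle e_7\pm e_8\rangle\}$, whose stabiliser has the same form. By the result for $S_8$, any 2-subnormal subgroup containing it involves $A_7$, so is not thin. Hence $PGO_8^+(3)$ is tame.

Lemma 6.1, with 8-dimensional blocks of plus type, now shows that $PGO_n(q)$ is tame for all $n\ge9$.

For $\Omega_7(q)$ with $q\ge5$, apply Lemma 2.4(b) to $L=\Omega_6^\epsilon(q)$. We are done unless all involutions of $H$ are negatives of reflections, in which case we may take $H$ thin. Now $P$ preserves a decomposition into three planes and a line, and each reflection in $\pm P$ preserves every summand. So Lemma 2.1(b) applies to the stabiliser of a suitable 5-space. As $SO_5(q)\cong PGSp_4(q)$ is tame, $H$ contains $\Omega_5(q)$, which is absurd.

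For $\Omega_8^-(q)$, apply Lemma 2.4(b) to $L=\Omega_7(q)$, which meets every class of involutions.

**Exceptional groups.** For $F_4$, $E_6^\pm$, $E_7$ and $E_8$, apply Lemma 2.4(a) to the component of type $B_4$, $D_5^\pm$, $D_6$ or $D_8$ in the centraliser of a 2-central involution. Its centraliser in $P$ is cyclic or quaternion.

For ${}^3D_4(q)$ we have $\mathrm{fpr}(x)>1/|P|\ge1/(4(q+1)^2)$, contrary to (F3). For ${}^2G_2(q)$ with $q\geq27$ we have $\mathrm{fpr}(x)\ge1/7$, contrary to (F1).

## 7. The prime 3 in other characteristics

Let $q\equiv\epsilon\pmod3$. The groups $L_2(q)$ and $L_3^{-\epsilon}(q)$ have cyclic Sylow 3-subgroups.

For $PSp_4(q)$, $L_4^{-\epsilon}(q)$ and $L_5^{-\epsilon}(q)$, each class of subgroups of order 3 has two members in $P$. So $\mathrm{fpr}(x)\ge1/2$, and (F1) gives $q=2$. We have dealt with $A_6$ and $A_8$, and Lemma 2.4(a) applies to $L_4(2)<L_5(2)$.

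**$PGL_n^\epsilon(q)$ is tame for $n\ge3$ and $q\ge4$.** By Lemma 6.1 with $b=3$, we may assume $n=3$. By Section 3 we may assume $q\ne4,8$. Then the $3'$-part $N$ of the diagonal torus is nontrivial.

Let $x\in H$ have order 3. If $x$ is a homology, then $|x^G\cap P|=3$, contrary to (F1). Otherwise at least $3/4$ of $x^G\cap P$ lies outside the torus and acts fixed-point-freely on $N$. By Lemma 2.1(c), $H$ contains at least $3/4$ of the conjugates of $N$. This again contradicts (F1).

**$PGU_n(2)$ is tame for $n\ge6$.** Lemma 6.1, with $b=6$ for $n=7,8$ and $b=9$ for $n\ge10$, reduces this to $n=6,9$. Let $A$ be the diagonal 3-group, so that $P\le A.S_n$.

Suppose every conjugate of $A$ contains a Sylow 3-subgroup of $H$. Then an element $x\in H$ of order 3 has only two eigenvalues, since otherwise it is conjugate to a nondiagonal monomial element. It has eigenvalue multiplicities $(3,1)$ on some coordinate 4-space. Applying Lemma 2.1(b) and Section 3 to $A\cdot SU_4(2)$ gives $SU_4(2)\le H$. But $Q_P$ is abelian.

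So $H$ covers $A_5$ (if $n=6$) or $A_8$ (if $n=9$) in some conjugate of $A.S_n$. Take two involutions of $H$ whose images have product of order 3. For $n=9$, take their images to be $(12)(45)$ and $(23)(45)$. A power $y$ of their product is a real element of order 3 in $SU_n(2)$. We list the multiplicities of its eigenvalues $1,\omega,\omega^2$.

For $n=6$ they are $(4,1,1)$, $(0,3,3)$ or $(2,2,2)$, with $d(y)=2^8\cdot7$, $2^7\cdot77$ or $2^{11}\cdot11$. The only maximal subgroup with $d(y)\mid n_3(M)$ is $2^9{:}L_3(4)$, in the first case. It contains no such element.

For $n=9$ they are $(7,1,1)$ or $(5,2,2)$, with $|y^G\cap P|=126$ or $3348$. Then $2^{13}\cdot17\cdot19$ divides $d(y)$. It divides the order of no proper subgroup of $T$.

**Other classical groups.** In each remaining classical group, $P$ normalises a subgroup $SL_a^\epsilon(q)$ with $a\ge3$, or $SL_a(q^2)$ in the case of $L_n^{-\epsilon}(q)$. It induces inner-diagonal automorphisms, with cyclic centraliser. So Lemma 2.4(a) applies, except for symplectic and orthogonal groups with $q=2$ and $a\le5$.

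The cases with $a=3$ are in Section 3. For $a=4,5$, use the subgroup $\Omega_8^+(2)$ instead.

**Exceptional groups.** For $q\ge4$, apply Lemma 2.4(a) in $\mathrm{Inndiag}(T)$, with $E$ of the following type.

| $T$ | $G_2$, ${}^3D_4$, ${}^2F_4$ | $F_4$ | $E_6^\epsilon$ | $E_6^{-\epsilon}$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $E$ | $A_2^\epsilon$ | $(A_2^\epsilon)^2$ | $(A_2^\epsilon)^3$ | $F_4$ | $E_6^\epsilon$ | $A_2^\epsilon E_6^\epsilon$ |

For $q=2$, use the subgroups $L_4(3)<F_4(2)<E_6(2)$ and $\Omega_7(3)<{}^2E_6(2)$, all of $3'$-index.

In $E_7(2)$ and $E_8(2)$, apply Lemma 2.4(b) to $L=3.{}^2E_6(2)$. Classes of elements of order 3 correspond to Weyl orbits on the root lattice modulo 3. For $E_8$ they are represented by vectors of norms 2, 4, 6, 8 in the $E_6$ sublattice. So every class meets $L\setminus Z(L)$.

For $E_7$, every element of order 3 has eigenvalue 1 on the 56-dimensional module. So every class meets $L\setminus Z(L)$, except for the class meeting $Z(L)$. That class meets $P$ only in the torus $3^7$, in 56 elements. If it met $H$ we would have $\mathrm{fpr}\ge1/28$, contrary to (F3).

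## 8. Sporadic groups

**(i) Reductions.** The Sylow 3-subgroups of $J_1$ are cyclic. Lemma 2.4(a) applies to the following pairs $T>L$.

* For $p=2$: $M_{23},McL>M_{22}$; $Co_3>2.Sp_6(2)$; $Ly>2.A_{11}$.
* For $p=3$: $M_{22},M_{23},HS>L_3(4)$; $M_{24},J_4>M_{12}$; $He>2^2.L_3(4)$; $Ru>{}^2F_4(2)'$; $Co_2>McL$; $Ly>3.McL$; $Fi_{22}>\Omega_7(3)$; $\mathbb B>Fi_{23}$.

Lemma 2.4(b) applies to $O'N>4.L_3(4)$ for $p=2$, and to $Fi_{23}>P\Omega_8^+(3)$ for $p=3$. In both, every class of elements of order $p$ meets $L\setminus Z(L)$.

**(ii) Exact values.**

| $p$ | $T$ | values of $\rho$ |
|---|---|---|
| 2 | $M_{11}$ | 5/165 |
| 2 | $M_{12}$ | 12/396, 15/495 |
| 2 | $M_{22}$ | 35/1155 |
| 2 | $M_{24}$ | 89/11385, 102/31878 |
| 2 | $J_1$ | 7/1463 |
| 2 | $J_2$ | 11/315, 24/2520 |
| 2 | $J_3$ | 35/26163 |
| 2 | $HS$ | 47/5775, 40/15400 |
| 2 | $Suz$ | 95/135135, 528/2779920 |
| 3 | $M_{11}$ | 8/440 |
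| 3 | $J_2$ | 2/560, 24/16800 |
| 3 | $O'N$ | 80/142227008 |

For $p=3$ the only admissible subgroup is $L_2(11)<M_{11}$, a listed example.

For $p=2$ the admissible subgroups are $M_{11}<M_{12}$, $M_{23}<M_{24}$ and $M_{22}<HS$. They are tame, so $H=M$. The first has Sylow orbits of lengths 4 and 8. The other two have the wrong value of $\rho$, namely $7/759$ and $1/33$.

**(iii) Bounds.** Let $p=2$.

* A Sylow subgroup of $He$ has 191 involutions, at least 45 of them 2-central in $He$. So $\rho_T<1/171$.
* In $Ru$, the two involution classes meet the centraliser of a 2-central involution in 1391 and 960 elements. So $\rho_T<1/426$.
* In $HN$, class 2A meets that centraliser in 1080 elements, and class 2B has size greater than $4000|P|$. So $\rho_T<1/1400$.

In each of these groups, every involution of every maximal subgroup $M$ has $\rho_M$ above the stated bound.

Let $p=3$. The inequality $n_3(H)\ge|x^T|/(|P|-1)$ shows that $n_3(H)$ exceeds $67$, $192$, $689000$ and $120000$ in $M_{12}$, $J_3$, $HN$ and $Th$ respectively. In the first three groups, $n_3(M)$ is at most $55$, $190$ and $246400$.

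In $Th$, only ${}^3D_4(2){:}3$, $2^5.L_5(2)$ and $2^{1+8}.A_9$ remain. A thin subgroup of the first has at most $2^{12}\cdot7$ Sylow subgroups. So by induction $H$ covers ${}^3D_4(2)$, $L_5(2)$ or $A_8$. It then contains a real element of order 3 with $|x^M|\le139776$, for which $\rho_M(x)>1/120000$. This is a contradiction.

**(iv) Two local subgroups.** Consider these maximal subgroups containing $P$.

| $p$ | $T$ | $K_1$ | $K_2$ |
|---|---|---|---|
| 2 | $Co_2$ | $2^{1+8}{:}Sp_6(2)$ | $2^{10}{:}M_{22}{:}2$ |
| 2 | $Co_1$ | $2^{1+8}.\Omega_8^+(2)$ | $2^{11}{:}M_{24}$ |
| 2 | $J_4$ | $2^{1+12}.3.M_{22}{:}2$ | $2^{11}{:}M_{24}$ |
| 2 | $Th$ | $2^{1+8}.A_9$ | $2^5.L_5(2)$ |
| 2 | $\mathbb B$ | $2^{1+22}.Co_2$ | $2^{9+16}.Sp_8(2)$ |
| 2 | $\mathbb M$ | $2^{1+24}.Co_1$ | $2^{10+16}.\Omega_{10}^+(2)$ |
| 3 | $\mathbb M$ | $3^{1+12}.2.Suz.2$ | $3^8.\Omega_8^-(3).2$ |

The almost simple quotients are tame. For $M_{22}{:}2$ this uses its odd-index subgroup $2^4{:}S_6$ and the result for $S_6$.

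Join two Sylow subgroups if they lie in a common conjugate of $K_1$ or $K_2$. This graph is connected, because $\langle K_1,K_2\rangle=T$. If we always had $Q_P\le O_p(K_1)\cap O_p(K_2)$, then $Q_P$ would be independent of $P$, hence normal.

So $H$ involves the simple factor of some $K_i$. Then $Q_P$ has class at least 3, and so never lies in $O_p(K_1)$ or $O_p(K_2)$. Therefore $H\cap K$ is transitive on $\mathrm{Syl}_p(K)$ for every conjugate $K$ of $K_1$ or $K_2$. By connectedness $T=HN_T(P)$. There is no such factorisation [LPS].

**(v) An abelian normal subgroup.** In each row below, $K=A.S$ contains $P$, the module $A$ is irreducible, and $S/Z(S)$ is tame. The group $L$ is the component of $C_T(w)$ for a suitable $w\in A$.

| $p$ | $T$ | $K$ | $L$ |
|---|---|---|---|
| 2 | $Fi_{22}$ | $2^{10}{:}M_{22}$ | $2.U_6(2)$ |
| 2 | $Fi_{23}$ | $2^{11}{\cdot}M_{23}$ | $2.Fi_{22}$ |
| 2 | $Fi_{24}'$ | $2^{11}{\cdot}M_{24}$ | $2.Fi_{22}$ |
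| 3 | $Fi_{24}'$ | $3^7{\cdot}\Omega_7(3)$ | $P\Omega_8^+(3)$ |
| 3 | $Co_1$ | $3^6{:}2.M_{12}$ | $3.Suz$ |

Suppose first that $Q_P\le A$ for every $P$. Each nontrivial $K$-orbit on $A$ meets $L\langle w\rangle\setminus\langle w\rangle$. Lemma 2.1(b), applied to $C_T(w)$, then puts a conjugate of $L$ in $H$. But $Q_P$ is abelian.

So $Q_P$ is nonabelian, and $H$ covers $S$ in every conjugate of $K$. By irreducibility $H$ meets every conjugate of $A$ trivially, since otherwise $P\le H$. This excludes the three nonsplit extensions. It also excludes $Fi_{22}$, where $A$ meets every involution class.

In $Co_1$, the group $A$ meets classes 3A, 3B and 3C. So all nonidentity elements of $Q_P\cong3^{1+2}$ lie in 3D, and have trace 0 on the Leech lattice. This is impossible, as $27\nmid24$.

**(vi) Three remaining groups, with $p=3$.**

In $McL$, each point stabiliser $U_4(3)$ in degree 275 contains a Sylow subgroup, so meets $H$ in $L_3(4)$. Hence $|H:L_3(4)|$ is a divisor of 275 greater than 1. There is no such subgroup.

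In $Suz$, let $K=3.U_4(3)$. As in Lemma 2.4(a), $H$ meets every conjugate of $K$ in a group with a component $X$ satisfying $X/Z(X)\cong L_3(4)$. So $M$ is $3.U_4(3).2$, $(A_4\times L_3(4)){:}2$ or $G_2(4)$. In the first two cases $X$ is determined by $H$ and lies in every conjugate of $K$, which is absurd. In the last case $H=G_2(4)$ and $X=SL_3(4)$, so $H$ contains every conjugate of $Z(K)$, which is also absurd.

In $Co_3$, take $P\le3^5{:}(2\times M_{11})$. The classes 3A, 3B, 3C meet $3^5$ in 110, 132, 0 elements. The other eight cosets of $3^5$ in $P$ are conjugate, and $3^5$ has orbits of length 27 on them. So $|x^T\cap P|$ is less than 2187 and is congruent to 110, 132 or 0 modulo 216. No such positive number is divisible by 23. Hence $23\mid|H|$ and $H=M_{23}$, where $\rho=1/7084$. This requires $|x^T\cap P|=200$ or $|x^T\cap P|\ge2400$, a contradiction.

**Existence of the examples.** The subgroup $3^4{:}A_6<U_4(3)$ is in [B, Table 1]. The subgroup $L_3(4)<U_4(3)$ has index $2\cdot81$, so both Sylow orbits have length 81. Every other non-alternating example has Sylow subgroups of order $p$, and the values above give $\rho_H=\rho_T$. For instance, $2^{4+4}{:}A_5$ has $10\cdot16\cdot4=640$ Sylow 3-subgroups, and $66/42240=1/640$. Lemma 2.2 completes the proof of Theorem A. ∎

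## 9. Proof of Theorem B

Assume that $G_\omega\le_pG$ and $p\mid|G_\omega|$. Then $p$ divides $n$, and hence $|T|$.

Suppose first that $p\mid|T_\omega|$. Then $X=O^{p'}(T_\omega)$ is given by Theorem A or [GKL], and maximality gives $T_\omega=N_T(X)$. The condition $X=O^{p'}(N_T(X))$ leaves the actions of $T$ in items 1, 2, 5 and 6, and $U_4(3)$ in degree 112.

Extensions of $p'$-index inherit the property, as does $S_n$. Proper extensions of $U_4(3)$ in degree 112 do not, by [B, Table 1]. In item 2, suppose $|G:T|$ is even. Apply Lemma 2.1(c) modulo the unipotent radical of a Borel subgroup. It shows that $2^{f/2}+1$ divides $|T_\omega|$, which is false.

Now suppose $p\nmid|T_\omega|$. Choose $x\in G_\omega$ of order $p$. Then $H=T_\omega\langle x\rangle$ is thin, and $H\le_pT\langle x\rangle$. By Lemma 2.2,
$$|x^T|\le|T|_p\,|x^H|.\tag{3}$$
We show that only $PGL_2(q)$ in item 3 and $P\Gamma L_2(8)$ in item 4 arise. Both have $p$-power degree, and so have Property $(*)_p$.

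### The case $p=2$

Here $|T_\omega|$ is odd and $|\mathrm{Out}(T)|$ is even. By [LS2], one of the following holds:

* $T=A_r$, with $r\ge7$ prime;
* $T=L_2(q)$ with $q\equiv3\pmod4$, and $T_\omega$ is a Borel subgroup;
* $(T,T_\omega)$ is $(J_3,19{:}9)$ or $(O'N,31{:}15)$;
* $T=L_r^\pm(q)$ with $r$ an odd prime, and $T_\omega=C.r$ normalises a Singer subgroup $C$.

Sections 3 and 4 exclude the first case. Lemma 6.2 reduces the second to item 3. Inequality (3) excludes the third.

In the last case, by [B] we may assume $n>4095$. The group $H/C$ is abelian, and nontrivial elements of $C$ are irreducible. Suppose $K$ contains $x$, has odd index in $T\langle x\rangle$, and $K\cap T$ is reducible. Then $H\cap K$ is abelian, so $x\in O_2(K)$ by Lemma 2.1(b).

But $x$ is conjugate to a standard field, graph or graph-field involution, and we can choose $K$ with $x\notin O_2(K)$. For odd $q$, take the stabiliser of a decomposition of dimensions $1$ and $r-1$. For $L_r(2)$, take the stabiliser of a point–hyperplane flag. In the other cases with $q$ even, take the normaliser of a Borel subgroup.

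From now on $p$ is odd. So $T$ is of Lie type, and $x$ is a diagonal automorphism, a field automorphism, or of triality type [GLS, §§2.5, 4.9].

### Diagonal automorphisms

For $p=3$, Section 7 excludes these, except when $T={}^2E_6(2)$. In that case $|T_\omega|$ is always divisible by 3 [CST].

For $p\ge5$ we have $T=L_k^\epsilon(q)$ with $p\mid(k,q-\epsilon)$, and $P$ is monomial. By [GKL], $A_k$ has no thin $p$-subnormal subgroup. So $Q_P$ always lies in the diagonal $p$-group $A$. Apply Lemma 2.1(b) to $A\cdot SL_2^\epsilon(q)$, using two coordinates on which $x$ differs. Since $L_2(q)$ has cyclic Sylow $p$-subgroups, $H$ involves $L_2(q)$. This contradicts thinness.

### Field automorphisms in characteristic $p$

Write $q=q_0^p$. Passing to a rank one Levi subgroup, we may assume that $T$ is $L_2(q)$, $U_3(q)$ or ${}^2G_2(q)$, with $q^k+1$ Borel subgroups. The element $x$ normalises $q_0^k+1$ of them. Counting the Sylow subgroups in their normalisers gives
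$$|x^H|=\frac1{\rho(x)}\ge\frac{(q^k+1)(q-1)}{(q_0^k+1)(q_0-1)}.$$
As $p\ge3$, this exceeds the order of every $p'$-subgroup of $T$.

### Field automorphisms in other characteristics

This argument does not use primitivity. Again write $q=q_0^p$, and let $e$ be the order of $q_0$ modulo $p$.

We may take $P$ to normalise an $x$-invariant Sylow $\Phi_e$-torus $S$, with the usual modification for Suzuki and Ree groups [GLS, §4.10]. The element $x$ acts on $S$ as a power map. Put $N=O_{p'}(S\cap T)$ and $W=N_T(S)/C_T(S)$.

By Zsigmondy's theorem, $x$ acts nontrivially on $N$, unless $(q,p)=(8,3)$, or $p=5$ and $T$ is $Sz(32)$ or ${}^2F_4(32)$. Set these cases aside for the moment.

A generator $y\in Tx$ of $Q_P$ acts on $S$ as $wx$, with $w$ in a Sylow $p$-subgroup of $W$. If $w\ne1$, all primitive $p$th roots of unity occur among its eigenvalues, so $w$ cannot cancel the power map $x$. Thus $[N,y]\ne1$.

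By Lemma 2.1(c), every conjugate of $H$ contains one of at most $|W|_p$ nontrivial subgroups $[N,wx]$. So some nonidentity element has $\mathrm{fpr}\ge1/|W|_p$. We obtain a contradiction in each case.

* If $p\nmid|W|$, or if $w$ is always trivial, then $H$ contains a nontrivial normal subgroup.
* If $T$ is exceptional and $p\mid|W|$, then $|W|_p\le243$ and $q\ge32$. This contradicts (F3).
* If $T$ is classical, then $W$ is a $p'$-group extended by some $S_a$. For $a\ge5$, Theorem A and [GKL] show that $A_a$ has no thin $p$-subnormal subgroup, so $w$ is always trivial. For $a\le4$ we have $|W|_p\le3$, contrary to (F1).

We return to the cases set aside. For $Sz(32)$ we have $|x^T\cap P|=5$, contrary to (F1). For ${}^2F_4(32)$ we have $|T|_5=625$, contrary to (F3).

Let $q=8$ and $p=3$. For $L_2(8)$, $U_3(8)$ and $Sp_4(8)$, the values of $\rho(x)$ are $3/84$, $63/76608$ and $9/1467648$. So $|H\cap T|$ is divisible by $28$, $2^6\cdot19$ or $2^8\cdot7^2\cdot13$ respectively. The first gives $P\Gamma L_2(8)$ of degree 9, and the others are impossible.

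For $L_k(8)$ with $3\le k\le5$, repeat the argument above with $N=O_7(C_T(S))$. In all other groups, Section 7 shows that $P$ normalises a central product of groups $SU_3(8)$ or $SL_3(64)$. Lemma 2.3 then reduces us to cases already excluded.

### Triality

Here $p=3$ and $T$ is $P\Omega_8^+(q)$ or ${}^3D_4(q)$. By Kleidman's lists, reproduced in [BHR], a $3'$-group $T_\omega$ is one of the following, where $c=(2,q-1)$:

* $(D_{2(q^2+1)/c})^2.2^2$ in $P\Omega_8^+(q)$;
* $Sz(8)$ in $P\Omega_8^+(5)$;
* $(q^4-q^2+1).4$ in ${}^3D_4(q)$.

Suppose $3\nmid q$. Since $|x^T|\ge|T:G_2(q)|$, inequality (3) fails unless $T=\Omega_8^+(2)$. In that group $|x^H|\le100$, so (3) forces $C_T(x)=G_2(2)$ and $|x^T|=14400$. We then need $|x^T\cap P|\ge144$.

Now $P\cap Tx$ consists of three cosets of the torus $3^4$. Elements of two of them fix no subtorus of the algebraic maximal torus, so have centralisers of dimension at most 8. Hence $|x^T\cap P|\le81$, a contradiction.

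Suppose $3\mid q$. In ${}^3D_4(q)$, the element $x$ induces a field automorphism on the Levi factor $L_2(q^3)$, which we have excluded. In $P\Omega_8^+(q)$ it permutes three Levi factors $L_2(q)$ cyclically. For $q>3$, Lemma 2.3(b) contradicts thinness. For $q=3$, Lemma 2.1(c) gives $T_\omega$ an elementary abelian section of order 16. But the Sylow 2-subgroups of $T_\omega$ have order 16 and embed in $GL_2(5)$.

This completes the proof of Theorem B. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[B] J. Bamberg, A. Bors, A. Devillers, M. Giudici, C. E. Praeger, G. F. Royle, Orbits of Sylow subgroups of finite permutation groups, *J. Algebra* 607 (2022). Numbering follows the 2021 arXiv version.

[BG] T. C. Burness, R. M. Guralnick, Fixed point ratios for finite primitive groups and applications, *Adv. Math.* 411 (2022).

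[BHR] J. N. Bray, D. F. Holt, C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.

[CST] D. A. Craven, D. I. Stewart, A. R. Thomas, The maximal subgroups of $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups, *Invent. Math.* 234 (2023).

[GKL] R. Guralnick, P. B. Kleidman, R. Lyons, Sylow $p$-subgroups and subnormal subgroups of finite groups, *Proc. London Math. Soc.* 66 (1993), 129–151.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[Gu] R. M. Guralnick, Subgroups of prime power index in a simple group, *J. Algebra* 81 (1983), 304–311.

[Ke] O. H. Kegel, Sylow-Gruppen und Subnormalteiler endlicher Gruppen, *Math. Z.* 78 (1962), 205–221.

[Kl] P. B. Kleidman, A proof of the Kegel–Wielandt conjecture on subnormal subgroups, *Ann. of Math.* 133 (1991), 369–428.

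[LLS] R. Lawther, M. W. Liebeck, G. M. Seitz, Fixed point ratios in actions of finite exceptional groups of Lie type, *Pacific J. Math.* 205 (2002), 393–464.

[LPS] M. W. Liebeck, C. E. Praeger, J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, *Mem. Amer. Math. Soc.* 432 (1990).

[LS1] M. W. Liebeck, J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, *Proc. London Math. Soc.* 63 (1991), 266–314.

[LS2] M. W. Liebeck, J. Saxl, On point stabilizers in primitive permutation groups, *Comm. Algebra* 19 (1991), 2777–2786.

[Ma] G. Malle, The maximal subgroups of ${}^2F_4(q^2)$, *J. Algebra* 139 (1991), 52–69.

[Se] G. M. Seitz, Flag-transitive subgroups of Chevalley groups, *Ann. of Math.* 97 (1973), 27–56.
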